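\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\cu{\underline{C}}
\newcommand\hw{{\underline{Hw}}}
\newcommand\id{\operatorname{id}}
\newcommand\ab{\operatorname{Ab}}
\newcommand\z{{\mathbb{Z}}}
\newcommand\ca{{\mathcal{A}}}
\newcommand\cf{{\mathcal{F}}}
\DeclareMathOperator\kar{Kar}
\DeclareMathOperator\co{Cone}
\DeclareMathOperator\cok{Coker}

\begin{document}

\title{On objects without weights in a range:\\ a direct proof of Bondarko's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w$ be a weight structure on a triangulated category $\cu$. M.V.~Bondarko proved that gaps in the weights of an object $M$ are detected by its weight complex and by pure functors, and that they give decompositions of $M$ (up to retracts, if the heart of $w$ is not Karoubian). For infinite gaps this yields the conservativity of weight complexes up to weight-degenerate objects, and a converse to the stable Hurewicz theorem.

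We give a short proof of this theorem for an arbitrary $(\cu,w)$, starting from the axioms. It suffices to decompose at a single weight, and this can be done inside $\cu$, either by splitting one idempotent in the heart or by taking one cone. Neither the functoriality of weight complexes nor the idempotent completion of $\cu$ enters the construction.
\end{abstract}

\noindent\textbf{\textit{Mathematics Subject Classification.}} Primary 18G80; Secondary 55P42.

\noindent\textbf{\textit{Key words and phrases.}} Weight structure, weight complex, pure functor, weight-degenerate object, Hurewicz theorem.

\tableofcontents

\section*{Introduction}

A weight structure $w$ on a triangulated category $\cu$ cuts each object $M$ at each integer $n$: there is a distinguished triangle $X\to M\to Y\to X[1]$ with $X$ of weights $\le n$ and $Y$ of weights $\ge n+1$. J.~Wildeshaus \cite{wild} considered the cuts that leave a gap, so that $X$ is of weights $\le m-1$ for some $m\le n$, and showed that they are canonical. M.V.~Bondarko \cite{bkw} proved that gaps can be read off from the weight complex $t(M)$. If the heart $\hw$ is Karoubian, then $M$ has such a decomposition exactly when $t(M)$ is homotopy equivalent to a complex with the same gap, and this can be tested by pure functors. The gap may be infinite, and then $X$ or $Y$ is weight-degenerate. The central Theorem 3.1.3 of ibid.\ treats infinite gaps for an arbitrary heart; there it is $M\oplus M[\pm1]$ that decomposes.

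We prove all these statements together (Theorem \ref{tmain} and Corollary \ref{cinf}). The results are Bondarko's, and our purpose is to simplify their proof. The argument in \cite{bkw} (see also its precursor \cite{bold}) first develops a calculus of \emph{morphisms killing weights}. It links this calculus to complexes through the theory of \cite{bwcp}: the functor $t$ into the weak homotopy category, its behaviour on triangles, the realization of weak homotopies by maps of towers, and the description of pure functors. Decompositions are produced in the triangulated category $\kar(\cu)$ of \cite{bashli}, even when $\hw$ is Karoubian. For a general heart, $w$ is extended to a larger category by means of \cite{bonspkar}, and the result is brought back to $\cu$. Further criteria for the absence of weights were later given in \cite{bvos}; for a recent study of unbounded weight structures on stable $\infty$-categories see \cite{np}.

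Our proof of Theorem \ref{tmain} needs none of this machinery. Suppose that the gap contains $0$. We show that a decomposition avoiding the weight $0$ automatically avoids the whole gap, finite or not. So we only have to look at one truncation $L=w_{\le0}M$. It has an endomorphism $u$ over $M$ that factors through lower weights, and the work is done by $\id_L-u$.
\begin{itemize}
\item This morphism factors as $L\to P_0\stackrel{h}{\to}P_1\to L$, where the $P_i$ are the terms of $t(M)$. The same $h$ contracts $t(M)$ in degree $0$ and gives an idempotent on $P_0$. If this idempotent splits, then $M$ decomposes.
\item If the gap also contains $-1$, then for a suitable $u$ the cone of $\id_L-u$ is the lower part of a decomposition of $M\oplus M[1]$. No idempotents are involved, so the general case does not depend on the Karoubian one.
\end{itemize}
Besides the axioms we use two standard facts: the $3\times3$ lemma and, for one implication, Freyd's criterion for finitely presented functors to form an abelian category. Two conditions in Corollary \ref{cinf} quantify over weight-Karoubian extensions of $\cu$, and we quote \cite{bonspkar} only to know that these conditions are not vacuous. The ideas that we borrow are listed in Remark \ref{rcredit}.

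The paper is organized as follows. In \S\ref{sold} we recall weight structures and weight complexes. In \S\ref{smain} we state and prove the main theorem. In \S\ref{sinf} we spell it out for infinite gaps, deduce the Hurewicz-type theorem for spectra, and compare our text with \cite{bkw}.

\section{Weight structures and weight complexes: reminder}\label{sold}

In \S\ref{ssws} we fix notation and recall the axioms, and in \S\ref{sswc} we describe the weight complex of an object. This material is standard (see \cite{bws}); the proofs are short and we include them.

\subsection{Notation and basic properties}\label{ssws}

Throughout, $\cu$ is a triangulated category. All triangles are distinguished, and we often omit their last arrow. Given a triangle $X\to M\to Y$, we call $M$ an \emph{extension of $Y$ by $X$}. The notation $X\perp Y$ means $\cu(X,Y)=0$. An additive category is \emph{Karoubian} if its idempotents split, and $\kar(-)$ denotes the idempotent completion.

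\begin{defi}[\cite{bws}, \cite{konk}]\label{dws}
1. A \emph{weight structure} $w$ consists of two classes of objects $\cu_{w\le0}$ and $\cu_{w\ge0}$, both closed under retracts, with the following properties. Put $\cu_{w\le n}=\cu_{w\le0}[n]$ and $\cu_{w\ge n}=\cu_{w\ge0}[n]$. Then
$$\cu_{w\le0}\subset\cu_{w\le1},\qquad \cu_{w\ge1}\subset\cu_{w\ge0},\qquad \cu_{w\le0}\perp\cu_{w\ge1},$$
and for each object $M$ and $n\in\z$ there is a triangle
$$w_{\le n}M\to M\to w_{\ge n+1}M$$
with $w_{\le n}M\in\cu_{w\le n}$ and $w_{\ge n+1}M\in\cu_{w\ge n+1}$. This notation will refer to an arbitrary choice of such a \emph{weight decomposition}.

2. The \emph{heart} $\hw$ is the full subcategory on $\cu_{w\le0}\cap\cu_{w\ge0}$. Elements of $\bigcap_n\cu_{w\ge n}$ are called \emph{left degenerate}, and those of $\bigcap_n\cu_{w\le n}$ \emph{right degenerate}.

3. A homological functor from $\cu$ to an abelian category is \emph{pure} \cite{bwcp} if it vanishes on $\cu_{w\le-1}$ and on $\cu_{w\ge1}$.
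\end{defi}

We fix $w$ from now on. The axioms are self-dual.

\begin{lem}\label{lbw}
1. $M\in\cu_{w\le n}$ if and only if $M\perp\cu_{w\ge n+1}$, and dually. Hence $\cu_{w\le n}$ and $\cu_{w\ge n}$ are closed under extensions.

2. Any morphism $A\to M$ with $A\in\cu_{w\le n}$ lifts to $w_{\le n}M$, and the lift is unique if $A\in\cu_{w\le n-1}$. Dually, any $M\to B$ with $B\in\cu_{w\ge n}$ factors through $w_{\ge n}M$.
\end{lem}
\begin{proof}
1. If $M\perp w_{\ge n+1}M$, then $M$ is a retract of $w_{\le n}M$. The converse is an axiom.

2. Apply $\cu(A,-)$ to the weight decomposition and use orthogonality.
\end{proof}

\subsection{On the weight complex of an object}\label{sswc}

Given $M$, choose a weight decomposition for each $i\in\z$, and write $a_i\colon L_i=w_{\le i}M\to M$ for its first arrow. Let $g_i\colon L_{i-1}\to L_i$ be the lift of $a_{i-1}$, and choose triangles
\begin{equation}\label{etower}
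P_i[i-1]\stackrel{\partial_i}{\longrightarrow}L_{i-1}\stackrel{g_i}{\longrightarrow}L_i\stackrel{p_i}{\longrightarrow}P_i[i].
\end{equation}
The object $P_i[i]$ is an extension of $L_{i-1}[1]$ by $L_i$. By the octahedral axiom it is also an extension of $w_{\ge i}M$ by $(w_{\ge i+1}M)[-1]$. Hence $P_i$ lies in $\hw$.

The \emph{weight complex} $t(M)$ has terms $P_i$ and differentials
$$d_i=(p_{i-1}\partial_i)[1-i]\colon P_i\to P_{i-1}.$$
We number it homologically; our $P_i$ is the term $M^{-i}$ of \cite{bkw}. Everything below holds for any choices made in this construction, and we never have to compare two of them. For an additive functor $\ca\colon\hw^{op}\to\ab$ we write $H^i_\ca(M)$ for the cohomology of $\ca(P_{i-1})\to\ca(P_i)\to\ca(P_{i+1})$.

We abbreviate $L=L_0$, $a=a_0$, $p=p_0\colon L\to P_0$ and $\partial=\partial_1\colon P_1\to L$. Then
$$d_1=p\partial,\qquad a\partial=0,\qquad d_0p=0.$$

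\begin{lem}\label{lex}
For $A\in\cu_{w\le0}$ and $B\in\cu_{w\ge0}$ the following sequences are exact:
\begin{gather}
\cu(A,P_1)\stackrel{\partial_*}{\longrightarrow}\cu(A,L)\stackrel{a_*}{\longrightarrow}\cu(A,M)\to0,\label{ea}\\
\cu(P_{-1},B)\stackrel{d_0^*}{\longrightarrow}\cu(P_0,B)\stackrel{p^*}{\longrightarrow}\cu(L,B)\to0.\label{eb}
\end{gather}
\end{lem}
\begin{proof}
Apply $\cu(A,-)$ to (\ref{etower}) for $i=1$. Since $A\perp P_1[1]$, and $\cu(A,L_1)\cong\cu(A,M)$ by Lemma \ref{lbw}(2), we get (\ref{ea}).

Next, (\ref{etower}) for $i=0$ gives the exact sequence $\cu(L_{-1}[1],B)\to\cu(P_0,B)\to\cu(L,B)\to0$, since $L_{-1}\perp B$. The map $\cu(P_{-1},B)\to\cu(L_{-1}[1],B)$ is onto because $L_{-2}[1]\perp B$. This gives (\ref{eb}).
\end{proof}

\section{On objects without weights in a range}\label{smain}

The theorem is stated in \S\ref{ssth}. Its parts that concern weight complexes, decompositions, and pure functors are proved in \S\ref{sscomp}, \S\ref{ssdec}, and \S\ref{sspure}, respectively.

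\subsection{Definitions and the main theorem}\label{ssth}

Below $I$ is a non-empty interval in $\z$, which may be infinite in one or both directions.

\begin{defi}\label{dww}
1. An object $M$ is \emph{without weight $i$} if every composition $A\to M\to B$ with $A\in\cu_{w\le i}$ and $B\in\cu_{w\ge i}$ is zero. It is \emph{without weights in $I$} if this holds for each $i\in I$.

2. A \emph{decomposition of $M$ avoiding $I$} is a triangle $X\to M\to Y$ such that $X\in\cu_{w\le i-1}$ and $Y\in\cu_{w\ge i+1}$ for all $i\in I$.
\end{defi}

\begin{rema}\label{rww}
1. If $M$ is without weight $i$ and $A\in\cu_{w\le i}$, then any $A\to M$ becomes zero in $w_{\ge i}M$, and so it lifts to $w_{\le i-1}M$. By iteration, if $M$ is without weights in $[m,n]$ and $A\in\cu_{w\le n}$, then any $A\to M$ lifts to $w_{\le m-1}M$.

In particular, the composition $w_{\le n}M\to M\to w_{\ge m}M$ is then zero. Conversely, if it is zero for one choice of weight decompositions, then $M$ is without weights in $[m,n]$ by Lemma \ref{lbw}(2). Thus our definition agrees with Definition 2.1.2(2) of \cite{bkw}.

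2. Being without weights in $I$ clearly passes to retracts and to finite direct sums. An object that has a decomposition avoiding $I$ is without weights in $I$: in the notation of the definition, $A\to M$ lifts to $X$, and $X\perp B$.
\end{rema}

\begin{theo}[Bondarko]\label{tmain}
Let $M$ be an object of $\cu$, and let $t(M)=(P_i,d_i)$.

I. The following conditions are equivalent.
\begin{enumerate}
\item\label{iww} $M$ is without weights in $I$.
\item\label{ihom} For each $i\in I$ there are $h_i\colon P_i\to P_{i+1}$ and $k_i\colon P_{i-1}\to P_i$ such that $\id_{P_i}=d_{i+1}h_i+k_id_i$.
\item\label{igap} $t(M)$ is homotopy equivalent to an $\hw$-complex $T$ with $T_i=0$ for all $i\in I$.
\item\label{ia} $H^i_\ca(M)=0$ for all $i\in I$ and all additive functors $\ca\colon\hw^{op}\to\ab$ that respect products.
\item\label{ipure} $H(M[-i])=0$ for all $i\in I$ and all pure homological functors $H$.
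\end{enumerate}

II. If $\hw$ is Karoubian, these conditions hold if and only if $M$ has a decomposition avoiding $I$.

III. If $I$ has at least two elements (and $\hw$ is arbitrary), they hold if and only if $M\oplus M[1]$ has a decomposition avoiding $I\cap(I+1)$.
\end{theo}

Shifting $M$ renumbers $t(M)$, up to the signs of the differentials. So whenever we consider a single weight, we may take it to be $0$.

\subsection{Relation to weight complexes}\label{sscomp}

\begin{proof}[Proof of the equivalence of conditions \ref{iww}--\ref{ia}]
\ref{iww}$\Rightarrow$\ref{ihom}. Let $M$ be without weight $0$. Then $a=a_{-1}z$ for some $z\colon L\to L_{-1}$. The endomorphism $u=g_0z$ of $L$ satisfies $au=a$ and $pu=0$. By (\ref{ea}), $\id_L-u$ lifts along $\partial$ to a morphism $L\to P_1$, and by (\ref{eb}) this lift factors through $p$. Thus
\begin{equation}\label{ekey}
\id_L-u=\partial hp\qquad\text{for some }h\colon P_0\to P_1.
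\end{equation}
Composing with $p$ gives $p=d_1hp$. By (\ref{eb}) we conclude that $\id_{P_0}-d_1h=kd_0$ for some $k$.

\ref{ihom}$\Rightarrow$\ref{iww}. Let $\id_{P_0}=d_1h+kd_0$, and take $b\colon M\to B$ with $B\in\cu_{w\ge0}$. By (\ref{eb}), $ba=qp$ for some $q\colon P_0\to B$. Then $qd_1=ba\partial=0$, and therefore $ba=q(d_1h+kd_0)p=0$. This suffices, since every morphism from $\cu_{w\le0}$ to $M$ factors through $a$.

The implication \ref{igap}$\Rightarrow$\ref{ia} is obvious.

\ref{ia}$\Rightarrow$\ref{ihom}. Take $\ca=\cok\bigl(d_{1*}\colon\hw(-,P_1)\to\hw(-,P_0)\bigr)$. It respects products because they are exact in $\ab$. The class of $\id_{P_0}$ in $\ca(P_0)$ is a cocycle, and it is a coboundary exactly when $\id_{P_0}=d_1h+kd_0$ for some $h$ and $k$.

\ref{ihom}$\Rightarrow$\ref{igap}. This holds for any complex over an additive category. For $i\in I$ we have $d_{i+1}h_id_{i+1}=d_{i+1}$ and $d_ik_id_i=d_i$. So for $j\in I\cup(I+1)$ we can choose $s_j\colon P_{j-1}\to P_j$ with $d_js_jd_j=d_j$. Put $s_j=0$ for all other $j$, and set
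$$\varphi=(1-ds)(1-sd)=1-ds'-s'd,\qquad\text{where }s'=(1-ds)s.$$
The second expression shows that $\varphi$ is a chain map homotopic to the identity. In a degree $i\in I$ we have $(1-ds)d=0$ and $d(1-sd)=0$, whence $\varphi_i=(1-ds)(dh+kd)(1-sd)=0$. In a degree $i\notin I$ one of the two factors of $\varphi_i$ is the identity and the other is idempotent. Thus $\varphi$ is idempotent. Its image $T$ is a complex over $\kar(\hw)$ that is homotopy equivalent to $t(M)$ and vanishes on $I$. If $\hw$ is Karoubian, we are done.

In general, $T_i=P_i$ for all $i\notin I$ that are not adjacent to $I$. If $I$ has a greatest element $n$, write $P_{n+1}=T_{n+1}\oplus D$. Add to $T$ the contractible complexes
$$D\stackrel{\id}{\to}D,\qquad T_{n+1}\stackrel{\id}{\to}T_{n+1},\qquad D\stackrel{\id}{\to}D,\qquad\dots$$
in degrees $(n+2,n+1)$, $(n+3,n+2)$, $(n+4,n+3),\dots$. The new terms are $P_{n+1}$ in degree $n+1$ and $P_i\oplus P_{n+1}$ in degrees $i>n+1$, so they lie in $\hw$. If $I$ has a least element, proceed symmetrically below it.
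\end{proof}

\subsection{Construction of decompositions}\label{ssdec}

We first show that a single weight is enough.

\begin{lem}\label{lone}
Let $N$ be without weights in $I$, where $0\in I$. Then any decomposition $X\stackrel{x}{\to}N\to Y$ avoiding $\{0\}$ avoids $I$.
\end{lem}
\begin{proof}
By duality it suffices to prove that $X\in\cu_{w\le i-1}$ for $i\in I$, and we may assume $i<0$. Let $c\colon w_{\le i-1}N\to N$ come from a weight decomposition. We have $x=cv$ for some $v$ by Remark \ref{rww}(1), and $c=xv'$ for some $v'$ because $w_{\le i-1}N\perp Y$. So $x(\id_X-v'v)=0$. Since $X\perp Y[-1]$, this forces $v'v=\id_X$. Thus $X$ is a retract of $w_{\le i-1}N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(II)]
The ``if'' part is Remark \ref{rww}(2). For the converse we may assume $0\in I$, and by the lemma we only need a decomposition avoiding $\{0\}$.

Take $u$ and $h$ as in (\ref{ekey}), and put $e=d_1h=p\partial h\colon P_0\to P_0$. We saw that $ep=p$; hence $e^2=e$. Split $e$ in $\hw$, so that $e=jr$ with $rj=\id_Q$. The morphisms $\sigma=\partial hj\colon Q\to L$ and $\pi=rp\colon L\to Q$ satisfy
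$$\pi\sigma=rej=\id_Q,\qquad\sigma\pi=\partial hep=\id_L-u,\qquad a\sigma=0.$$
Retracts in a triangulated category are direct summands, so $L\cong X\oplus Q$, with $u$ being the projector onto $X$. Since $u$ factors through $L_{-1}$, we get $X\in\cu_{w\le-1}$. Moreover, $a=(x,0)$ for some $x\colon X\to M$. Hence $w_{\ge1}M\cong\co(x)\oplus Q[1]$, and so $\co(x)\in\cu_{w\ge1}$. The triangle $X\to M\to\co(x)$ is the one required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(III)]
The set $J=I\cap(I+1)$ is a non-empty interval, and $J\cup(J-1)=I$. Hence $M\oplus M[1]$ is without weights in $J$ if and only if $M$ is without weights in $I$. Together with Remark \ref{rww}(2) this proves the ``if'' part. For the converse we may assume $0\in J$, and again it suffices to find a decomposition of $M\oplus M[1]$ avoiding $\{0\}$.

Now $M$ is without weights $-1$ and $0$, so $a=a_{-2}z$ for some $z\colon L\to L_{-2}$. Put $u=g_0g_{-1}z$; then $a(\id_L-u)=0$. The $3\times3$ lemma \cite[Proposition 1.1.11]{bbd} extends the upper left square below to a diagram whose rows and columns are triangles:
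$$\begin{CD}
L@>{a}>>M@>>>w_{\ge1}M\\
@V{\id_L-u}VV@VV{0}V@VVV\\
L@>{a}>>M@>>>w_{\ge1}M\\
@VVV@VVV@VVV\\
X@>>>M\oplus M[1]@>>>Y
\end{CD}$$
The right column shows that $Y\in\cu_{w\ge1}$. If $B\in\cu_{w\ge0}$, then $L_{-2}\perp B$ and $L_{-2}[1]\perp B$. So $\id_L-u$ induces the identity both on $\cu(L,B)$ and on $\cu(L[1],B)$, and the left column gives $X\perp B$. Thus $X\in\cu_{w\le-1}$ by Lemma \ref{lbw}(1), and the bottom row avoids $\{0\}$.
\end{proof}

\subsection{Relation to pure functors}\label{sspure}

We use the following fact \cite[Theorem 1.4]{freyd}. Let $\mathcal D$ be an additive category with weak cokernels. Then the finitely presented functors $\mathcal D\to\ab$ (that is, the cokernels of morphisms between functors $\mathcal D(B,-)$) form an abelian category, in which kernels and cokernels are computed objectwise. The functors $\mathcal D(B,-)$ are projective in it by the Yoneda lemma.

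\begin{proof}[Proof of the equivalence of conditions \ref{iww} and \ref{ipure}]
If $H$ is pure, then the morphism $H(w_{\le0}M)\to H(M)$ is epic and $H(M)\to H(w_{\ge0}M)$ is monic. If $M$ is without weight $0$, their composition vanishes, and so $H(M)=0$.

For the converse, let $\mathcal D$ be the full subcategory on $\cu_{w\ge0}$. It is closed under cones, and these are weak cokernels. Let $\cf$ be the category of finitely presented functors $\mathcal D\to\ab$. For any object $X$ of $\cu$ write $\widehat X$ for the restriction of $\cu(X,-)$ to $\mathcal D$. By Lemma \ref{lbw}(2) it is a quotient of $\mathcal D(w_{\ge0}X,-)$. The kernel is a quotient of $\widehat Z$ for $Z=(w_{\le-1}X)[1]$, hence of $\mathcal D(w_{\ge0}Z,-)$. Thus $\widehat X$ belongs to $\cf$.

Moreover, $\widehat X$ is injective in $\cf$. Indeed, any object $F$ of $\cf$ is presented by some $\mathcal D$-morphism $B\to B'$. A triangle $B\to B'\to B''$ gives the beginning $\widehat{B''}\to\widehat{B'}\to\widehat B$ of a projective resolution of $F$. Applying $\cf(-,\widehat X)$ to it we obtain the exact sequence $\cu(X,B)\to\cu(X,B')\to\cu(X,B'')$. So $\operatorname{Ext}^1_\cf(F,\widehat X)=0$.

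Now fix $A\in\cu_{w\le0}$ and put
$$H(X)=\cf(\widehat X,\widehat A).$$
Since $\widehat A$ is injective, $H\colon\cu\to\ab$ is homological. If $X\in\cu_{w\le-1}$, then $\widehat X=0$. If $X\in\cu_{w\ge1}$, then $H(X)=\cu(A,X)=0$ by the Yoneda lemma. Thus $H$ is pure. Any $f\colon A\to M$ gives the element $b\mapsto bf$ of $H(M)$. So if $H(M)=0$, then all compositions $A\to M\to B$ with $B\in\cu_{w\ge0}$ vanish.
\end{proof}

This completes the proof of Theorem \ref{tmain}.

\section{On infinite ranges and a Hurewicz-type theorem}\label{sinf}

In \S\ref{ssinf} we put the theorem in the form of \cite[Theorem 3.1.3]{bkw} and apply it to spectra. In \S\ref{ssrem} we relate our statements and arguments to earlier ones.

\subsection{Detecting weights up to degenerate objects}\label{ssinf}

Let $I$ be one of $\z$, $\z_{>0}$, $\z_{<0}$. Condition \ref{igap} of the theorem then says, respectively, that $t(M)$ is zero in $K(\hw)$, that $t(M)\in K(\hw)_{w^{st}\le0}$, and that $t(M)\in K(\hw)_{w^{st}\ge0}$, in the notation of \cite{bkw}. A decomposition avoiding $I$ presents an object as an extension
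\begin{itemize}
\item of a left degenerate object by a right degenerate one, if $I=\z$;
\item of a left degenerate object by an element of $\cu_{w\le0}$, if $I=\z_{>0}$;
\item of an element of $\cu_{w\ge0}$ by a right degenerate object, if $I=\z_{<0}$.
\end{itemize}
Retracts of extensions of the last two types are the \emph{essentially $w$-negative} and \emph{essentially $w$-positive} objects of ibid.

A \emph{weight-Karoubian extension} of $(\cu,w)$ is a triangulated category $\cu'$ with a weight structure $w'$ such that $\cu$ is a full triangulated subcategory of $\cu'$, each object of $\cu'$ is a retract of an object of $\cu$, $\cu_{w\le0}\subset\cu'_{w'\le0}$, $\cu_{w\ge0}\subset\cu'_{w'\ge0}$, and the heart of $w'$ is Karoubian. Such extensions always exist \cite[Theorem 2.2.2(III.1)]{bonspkar}.

\begin{coro}\label{cinf}
Let $(\cu,w)$ be arbitrary. Put $\varepsilon=-1$ if $I$ is $\z$ or $\z_{>0}$, and $\varepsilon=1$ if $I=\z_{<0}$. Then the five conditions of Theorem \ref{tmain}(I) are equivalent to each of the following ones.
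\begin{enumerate}
\item[(a)] $M\oplus M[\varepsilon]$ has a decomposition avoiding $I$ in $\cu$.
\item[(b)] $M$ is a retract of an object that has a decomposition avoiding $I$ in $\cu$.
\item[(c)] $M$ has a decomposition avoiding $I$ in some weight-Karoubian extension of $(\cu,w)$.
\item[(d)] $M$ has such a decomposition in every weight-Karoubian extension of $(\cu,w)$.
\end{enumerate}
\end{coro}
\begin{proof}
The interval $I\cap(I+1)$ equals $I$ if $\varepsilon=1$, and $I+1$ if $\varepsilon=-1$. So condition \ref{iww} implies (a) by Theorem \ref{tmain}(III), after a shift by $[-1]$ in the second case. Clearly (a) implies (b), and (b) implies condition \ref{iww} by Remark \ref{rww}(2).

Let $(\cu',w')$ be a weight-Karoubian extension. Weight decompositions of $M$ in $\cu$ are also weight decompositions in $\cu'$. By Remark \ref{rww}(1), condition \ref{iww} therefore holds in $\cu$ if and only if it holds in $\cu'$. Applying Theorem \ref{tmain}(II) to $\cu'$, we see that it is equivalent both to (c) and to (d).
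\end{proof}

The stable homotopy category $SH$ has the \emph{spherical} weight structure \cite[\S4.2]{bwcp}. For it, $SH_{w\ge0}$ is the class of connective spectra, the heart is equivalent to the category of free abelian groups, and under this equivalence $t(E)$ computes the singular homology of a spectrum $E$. One calls $E$ \emph{acyclic} if this homology is zero.

\begin{coro}[{\cite[Theorem 4.2.3(8)]{bkw}}]\label{chur}
A spectrum $E$ has no singular homology in negative degrees exactly when there is a triangle $X\to E\to Y$ with $X$ acyclic and $Y$ connective.
\end{coro}
\begin{proof}
Given the triangle, use the long exact sequence of homology. Conversely, let $t(E)$ be exact in negative degrees. Since subgroups of free abelian groups are free, $t(E)$ is homotopy equivalent to $\dots\to P_1\to\ker d_0\to0$, and the heart is Karoubian. Theorem \ref{tmain}(II) gives a triangle with $Y$ connective and $X$ right degenerate. Then $X$ is without weights in $\z$. So $t(X)$ is contractible and $X$ is acyclic.
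\end{proof}

\subsection{Comparison with earlier work}\label{ssrem}

\begin{rema}\label{rcomp}
1. For a finite $I$, Theorem \ref{tmain} gives Theorems 2.2.1(10) and 2.3.1(3,4) of \cite{bkw}. The condition $t(\id_M)\backsim_{[-n,-m]}0$ used there follows from our condition \ref{igap} and implies condition \ref{ihom}, straight from its definition. For an infinite $I$, part II gives Theorem 2.3.4(II) of ibid., and Corollary \ref{cinf} gives both parts of Theorem 3.1.3.

The equivalence of conditions \ref{iww} and \ref{igap} did not require $\hw$ to be Karoubian, although $T$ may then have to be unbounded. In part II this assumption cannot be dropped; see \S3.3 of ibid.

2. We did not need morphisms killing weights, but the computation in \S\ref{sscomp} covers them too. A morphism $f\colon M\to M'$ kills weight $0$ if all compositions $A\to M\to M'\to B$ with $A\in\cu_{w\le0}$ and $B\in\cu_{w\ge0}$ vanish. Mark the data for $M'$ by primes. By the construction of $t(f)$, its component $f_0$ satisfies $f_0p=p'\tilde f$ for some $\tilde f\colon L\to L'$ with $a'\tilde f=fa$.

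If $f$ kills weight $0$, then $fa=a'g'_0z$ for some $z$. Lemma \ref{lex} gives $\tilde f-g'_0z=\partial'hp$, and then $f_0=d'_1h+kd_0$. Conversely, assume the last formula, take $b\colon M'\to B$, and write $ba'=qp'$. Then $qd'_1=0$ and $bfa=qf_0p=0$. This is Theorem 2.3.1(1) of \cite{bkw}. Part 2 of that theorem follows by successive lifting, as in Remark \ref{rww}(1).
\end{rema}

\begin{rema}\label{rcredit}
Several ingredients of our proof come from earlier work.

1. The endomorphism $u$, and the plan of removing a summand of weight $0$ from $L$, appear in the proofs of Theorem 2.2.1(10) and Proposition 1.2.4(9) of \cite{bkw}. There $u$ is split in $\kar(\cu)$. Identity (\ref{ekey}) lets us work in the heart instead, and it also supplies the link to $t(M)$.

2. The use of $M\oplus M[1]$ goes back to Thomason \cite[Lemma 2.2]{thom}. In \cite{bkw} it serves to return to $\cu$ from a weight-Karoubian extension in which $M$ has already been decomposed. We take the cone in $\cu$ at the outset and find its weights by orthogonality.

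3. The proof of Lemma \ref{lone} is a variant of the uniqueness argument of Wildeshaus \cite[Proposition 1.7]{wild}, on which the treatment of infinite ranges in \cite{bkw} also rests.

4. The functor $\ca$ of \S\ref{sscomp} is the one in the proof of \cite[Proposition 2.4.4]{bkw}; cf.\ \cite[Theorem 2.1]{barr}. The last step of that subsection is the Eilenberg swindle; cf.\ \cite[Theorem 3.1]{schnur}.

5. The functor $H$ of \S\ref{sspure} is a virtual $t$-truncation of $\cu(A,-)$ in the sense of \cite[\S2.5]{bws}, and such truncations were used to detect the absence of weights in \cite{bvos}. We describe $H$ through $\cf$ because this makes its functoriality and exactness easy to see.
\end{rema}

\begin{thebibliography}{BoV23}

\bibitem[BaS01]{bashli} P.~Balmer, M.~Schlichting, Idempotent completion of triangulated categories, J. Algebra 236 (2001), 819--834.

\bibitem[Bar05]{barr} M.~Barr, Absolute homology, Theory Appl. Categ. 14 (2005), 53--59.

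\bibitem[BBD82]{bbd} A.~Beilinson, J.~Bernstein, P.~Deligne, Faisceaux pervers, Ast\'erisque 100 (1982), 5--171.

\bibitem[Bon10]{bws} M.V.~Bondarko, Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general), J. K-theory 6 (2010), 387--504; arXiv:0704.4003.

\bibitem[Bon15]{bold} M.V.~Bondarko, On morphisms killing weights, weight complexes, and Eilenberg-Maclane (co)homology of spectra, arXiv:1509.08453.

\bibitem[Bon19]{bkw} M.V.~Bondarko, On morphisms killing weights and Hurewicz-type theorems, arXiv:1904.12853. Journal version: On morphisms killing weights and stable Hurewicz-type theorems, J. Inst. Math. Jussieu, published online in 2022. We follow the numbering of the arXiv text.

\bibitem[Bon21]{bwcp} M.V.~Bondarko, On weight complexes, pure functors, and detecting weights, J. Algebra 574 (2021), 617--668; arXiv:1812.11952.

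\bibitem[BoS18]{bonspkar} M.V.~Bondarko, V.A.~Sosnilo, On constructing weight structures and extending them to idempotent completions, Homology Homotopy Appl. 20 (2018), 37--57; arXiv:1605.08372.

\bibitem[BoV23]{bvos} M.V.~Bondarko, S.V.~Vostokov, Killing weights from the perspective of $t$-structures, Trudy Mat. Inst. Steklova 320 (2023), 59--70; arXiv:2110.05898.

\bibitem[Fre66]{freyd} P.~Freyd, Representations in abelian categories, in: Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966, 95--120.

\bibitem[NiP26]{np} T.~Nikolaus, P.~P\"utzst\"uck, Unbounded weight structures: (re)construction and completion, arXiv:2605.00783.

\bibitem[Pau08]{konk} D.~Pauksztello, Compact corigid objects in triangulated categories and co-$t$-structures, Cent. Eur. J. Math. 6 (2008), 25--42.

\bibitem[Sch11]{schnur} O.M.~Schn\"urer, Homotopy categories and idempotent completeness, weight structures and weight complex functors, arXiv:1107.1227.

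\bibitem[Tho97]{thom} R.W.~Thomason, The classification of triangulated subcategories, Compositio Math. 105 (1997), 1--27.

\bibitem[Wil09]{wild} J.~Wildeshaus, Chow motives without projectivity, Compositio Math. 145 (2009), 1196--1226; arXiv:0806.3380.

\end{thebibliography}

\end{document}
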